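\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Imm}{\operatorname{Imm}}
\newcommand{\rImm}{r\!\operatorname{Imm}}
\newcommand{\Emb}{\operatorname{Emb}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\holim}{\operatorname*{holim}}
\newcommand{\bbr}{\mathbb R}

\begin{document}

\title{The Taylor Tower for Immersions without $r$-fold Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{diagonal arrangements, non-$r$-equal immersions, manifold calculus, multiple disjunction}
\subjclass[2020]{Primary 57R42; Secondary 55R80, 18F50}

\begin{abstract}
For $r\geq 3$, let $\rImm(M,N)$ be the space of immersions of a compact $m$-manifold into an $n$-manifold under which no $r$ points have the same image. We prove that the Goodwillie--Weiss tower of this space converges whenever $n-m\geq 2$, the map to the $k$-th stage being $(k(n-m-1)+r-m-2)$-connected. Allowing double points thus lowers by one the codimension required in the theorem of Goodwillie and Klein on embeddings. We deduce that the homological tower converges throughout the range in which Arone and \v Sar\v cevi\'c showed its layers to become highly connected.
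\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact smooth manifold of dimension $m$ and $N$ a smooth manifold of dimension $n$. The space of \textit{$r$-immersions}, also called ``non-$r$-equal immersions'', is
$$\rImm(M,N)=\{f\in\Imm(M,N)\ |\ \#f^{-1}(z)<r\ \hbox{for all}\ z\in N\}.$$
These spaces interpolate between embeddings and immersions:
$$\Emb(M,N)=2\!\Imm(M,N)\subset 3\!\Imm(M,N)\subset\cdots\subset\Imm(M,N).$$
When $M$ is a finite set $S$, one gets the diagonal complement $\Delta^{r-1}(N,S)\subset N^S$ of tuples with no $r$ equal entries, whose homotopy groups were studied by Kallel and Saihi \cite{ks}. Manifold calculus \cite{weiss,gw} attempts to rebuild $\rImm(M,N)$ from this finite case. It produces a tower of approximations $T_k\rImm(M,N)$, the $k$-th of which sees only $k$ points of $M$ at a time. The tower \textit{converges} if the map from $\rImm(M,N)$ to its homotopy limit $T_\infty\rImm(M,N)$ is a weak equivalence.

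For $r=2$ and $n-m\geq 3$, the map to the $k$-th stage is $(k(n-m-2)+1-m)$-connected by the theorem of Goodwillie, Klein and Weiss \cite{gk,gw}. For $r\geq 3$ convergence has remained open. A basic obstacle is that restriction maps between spaces of $r$-immersions are not fibrations. The tower was first considered by Dobrinskaya and Turchin \cite{dt}. It was delooped for discs by Ducoulombier and Turchin \cite{dut}, who point out the absence of any convergence result. Schreiner, \v Sar\v cevi\'c and Voli\'c \cite{ssv} take up the convergence question and describe the first $r$ stages. Arone and \v Sar\v cevi\'c \cite{as1} estimate the layers of the homological tower for $N=\bbr^n$, without identifying its limit. Our purpose is to prove convergence in all codimensions at least two.

Throughout the paper $r\geq 3$. If $M$ has a boundary, we fix a neat embedding $\iota$ of a collar of $\partial M$ into $N$. All immersions are then required to agree with $\iota$ near $\partial M$ and to send no other point to $\partial N$.

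\begin{theorem}\label{main1}
Let $r\geq 3$ and $n-m\geq 2$. The functor $V\mapsto\rImm(V,N)$ on open subsets of $M$ is $(n-1)$-analytic with excess $r-n-1$. For every $k\geq 1$ the map
$$\rImm(M,N)\longrightarrow T_k\rImm(M,N)$$
is $(k(n-m-1)+r-m-2)$-connected. In particular the tower converges.
\end{theorem}

\begin{remark}
For $k=r-1$ the bound is $(r-1)n-rm-1$, which is the general position estimate of \cite{ssv}. For $k=r$ it is $rn-(r+1)m-2$. Hence every component of the $r$-th stage is realized by an $r$-immersion once $rn\geq (r+1)m+2$. This is a counterpart, for immersions and with parameters, of the criteria for removing $r$-fold points from maps of complexes in \cite{mw,amsw}. We make no claim in codimension one, where the bound ceases to grow with $k$.
\end{remark}

The rate of convergence is dictated by the case of finite sets, where we prove the following cubical companion to (\cite{ks}, Corollary 4.7).

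\begin{theorem}\label{main2}
Let $N$ be a manifold without boundary, $n\geq 2$, $r\geq 3$ and $k\geq 2$. The cube of projections $S\mapsto\Delta^{r-1}(N,S)$, $S\subset\{1,\ldots,k\}$, is $((k-1)(n-1)+r-2)$-cartesian.
\end{theorem}

In \S\ref{homology} we deduce that the homological tower converges when, in addition, $(r-1)n-rm\geq 2$. This is the range found in \cite{as1} for its layers.

Our strategy has a parallel in \cite{ks}. There the connectivity of a diagonal complement is found by localizing near a configuration, where the complement splits as a product over the clusters of coinciding points, and then counting codimensions of diagonals. Their estimate enters directly in the proof of Theorem \ref{main2}. For Theorem \ref{main1} we establish a localization principle of the same kind for \textit{paths} of immersions (Theorem \ref{localizing}). Along a suitably generic path, the points of $M$ fall into clusters according to how their tracks meet, and different clusters can be run on independent clocks without creating $r$-fold points. The path can therefore be switched off away from the clusters that matter. We do this in each direction of a cube of immersions. An $r$-fold point that survives forces the original family to meet a diagonal whose codimension is too large.

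Several ingredients have older relatives. Reparametrizing the coordinates of a cube one at a time is the method of Goodwillie's proof of the higher Blakers--Massey theorem \cite{calc2}. Chains of coincidences that terminate by general position occur in Zeeman's sunny collapsing and in its uses in \cite{thesis,melikhov}. The zigzag in Lemma \ref{zigzag} is in the spirit of Gromov's convex integration, and the induction in \S\ref{finite} is modelled on O.~Penrose's grouping of connected graphs by spanning trees. The formal passage from cubes to towers follows \cite{gw}.

Section \ref{prelim} collects the results we quote, and \S\ref{finite} proves Theorem \ref{main2}. The localization principle is proved in \S\ref{local} and applied in \S\ref{disjunction}. Theorem \ref{main1} follows in \S\ref{proofmain}.

\section{Preliminaries}\label{prelim}

\subsection{Cubes}
A \textit{cube} is a contravariant functor $\mathcal X$ from the subsets of a finite set $J$ to spaces. Its initial vertex is $\mathcal X(J)$. It is \textit{$j$-cartesian} if the comparison map $\mathcal X(J)\to\holim_{S\neq J}\mathcal X(S)$ is $j$-connected. It is \textit{$j$-cocartesian} if the map to $\mathcal X(\emptyset)$ from the homotopy colimit of the other vertices is $j$-connected.

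\begin{lemma}\label{cubes}
Let $\mathcal X\to\mathcal Y$ be a map of cubes.
\begin{itemize}
\item[(i)] If $\mathcal Y$ and the larger cube $\mathcal X\to\mathcal Y$ are $j$-cartesian, so is $\mathcal X$.
\item[(ii)] If $\mathcal Y$ and the cubes of homotopy fibers over all points of $\mathcal Y(J)$ are $j$-cartesian, so is $\mathcal X$.
\item[(iii)] Let $\mathcal Y'\to\mathcal Y$ be a map between cartesian cubes and $\mathcal X'$ the homotopy pullback of $\mathcal X$. If $\mathcal X$ is $j$-cartesian, so is $\mathcal X'$. The converse holds if $\mathcal Y'(J)\to\mathcal Y(J)$ is an equivalence.
\end{itemize}
\end{lemma}

Parts (i) and (ii) are (\cite{calc2}, 1.6) and (\cite{gw}, 1.2). Part (iii) holds because the comparison map of $\mathcal X'$ is the base change of that of $\mathcal X$ along $\mathcal Y'(J)\to\mathcal Y(J)$.

\begin{theorem}[\cite{calc2}, Theorem 2.5]\label{bm}
Suppose that for each nonempty $T\subset J$, the face of $\mathcal X$ through the initial vertex in the directions $T$ is $\kappa(T)$-cocartesian, and that $\kappa(T')\leq\kappa(T)$ for $T'\subset T$. Then $\mathcal X$ is $j$-cartesian, where $j$ is the minimum of $1+\sum_\alpha(\kappa(T_\alpha)-|T_\alpha|)$ over the partitions $\{T_\alpha\}$ of $J$.
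\end{theorem}

\subsection{Manifold calculus}
Open subsets of $M$ are assumed to contain $\partial M$. Such a set is \textit{tame} if it is the interior in $M$ of a compact codimension zero submanifold. Write $F(V)=\rImm(V,N)$. This functor takes isotopy equivalences to weak equivalences, and for tame $V$ it is equivalent to the space of $r$-immersions of $\overline V$. We only use its values on sets isotopy equivalent to tame ones. As usual it is extended to other open sets by homotopy limits, so as to be \textit{good} in the sense of \cite{weiss}.

Let $\mathcal O_k$ consist of the disjoint unions of an open collar of $\partial M$ and at most $k$ open discs. For a good functor $G$, the space $T_kG(V)$ is the homotopy limit of $G$ over the members of $\mathcal O_k$ contained in $V$.

Suppose that disjoint compact pieces $Q_0,\ldots,Q_l$, $l\geq 1$, are attached inside $M$ to the closure $P$ of a tame set, with $Q_i$ made of handles of index at most $q_i<\rho$. The functor $G$ is \textit{$\rho$-analytic with excess $c$} if the cube $S\mapsto G(\operatorname{int}(P\cup\bigcup_{i\in S}Q_i))$ is always $(c+\sum_i(\rho-q_i))$-cartesian.

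\begin{theorem}[Weiss, Goodwillie--Weiss]\label{calculus}
Let $G$ be good and let $\rho>m$ and $c$ be integers.
\begin{itemize}
\item[(a)] $T_kG$ is good, and $G\to T_kG$ is an equivalence on $\mathcal O_k$.
\item[(b)] If $Z_0,\ldots,Z_l$ are disjoint closed subsets of $V$ missing $\partial M$, and $l\geq k$, then $S\mapsto T_kG(V-\bigcup_{i\in S}Z_i)$ is cartesian.
\item[(c)] The homotopy fiber of $T_kG\to T_{k-1}G$ over a point of $T_{k-1}G(V)$ is a functor on open subsets of $V$ which is homogeneous of degree $k$. Its value on a collar with $k$ discs is a homotopy fiber of the comparison map of the $k$-cube obtained from $G$ by omitting discs.
\item[(d)] A homogeneous functor of degree $k$ whose values on $\mathcal O_k$ are $(c+k\rho-1)$-connected is $\rho$-analytic with excess $c$.
\item[(e)] If $G$ is $\rho$-analytic with excess $c$, then $G(V)\to T_{k-1}G(V)$ is $(c+k(\rho-m))$-connected for $k\geq 2$.
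\end{itemize}
\end{theorem}

Parts (a)--(c) are in \cite{weiss}; see in particular 6.1 and 9.1 there. Parts (d) and (e) are 3.1 and 2.3 of \cite{gw}. For the versions relative to the boundary see (\cite{weiss}, \S10) and (\cite{gw}, \S5).

\subsection{Families and general position}\label{families}
Let $P$ be the closure of a tame set, with a Riemannian distance $d$. Write $I=[0,1]$, and let $Y$ be a product of closed discs. A \textit{family} is a smooth map $g:Y\times P\to N$ such that each $g(y,-)$ is an immersion, and all of these agree with $\iota$ on a common closed collar $A$ of $\partial M$. We take $A$ so thin that no point outside $A$ is ever sent to $\iota(A)$. Points of $A$ then play no part in any coincidence.

A point of $Y\times P$ is an \textit{event}. A \textit{collision} of $g$ is a pair $(y,\xi)$, where $\xi$ is an $r$-tuple of distinct points on which $g(y,-)$ is constant.

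Two families are \textit{close} if they are $C^1$-close on $P$, uniformly in $y$. A family and all families close to it are injective on balls of some fixed radius. Hence the collisions of $g$ form a compact set, and those of a nearby family lie in any prescribed neighborhood of it.

Attach an open collar to $N$, embed the result in some $\bbr^K$, and let $\pi$ be the projection of a tubular neighborhood. We perturb families by formulas $\pi(g+h)$. Close families are joined by the homotopy $\pi((1-u)g+ug')$.

\begin{lemma}\label{generic}
Let $\mathcal P$ be an open subset of a Fr\'echet space and $W$ a second countable manifold, possibly with corners. Let $\Psi:\mathcal P\times W\to Z$ be a continuous map to a manifold, smooth on each finite dimensional affine slice of $\mathcal P$ times $W$. Let $Z'\subset Z$ be a closed submanifold of codimension greater than $\dim W$. Suppose that at every point of $\Psi^{-1}(Z')$ the derivatives along $\mathcal P$ span the normal space of $Z'$. Then $\Psi(h,W)\cap Z'=\emptyset$ for a residual set of $h\in\mathcal P$.
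\end{lemma}

\begin{proof}
For compact $W'\subset W$ the condition $\Psi(h,W')\cap Z'=\emptyset$ is open, and it suffices to show that it is dense. Given $h$, finitely many directions in $\mathcal P$ span the normal space at all points of the compact set $\{w\in W'\ |\ \Psi(h,w)\in Z'\}$. Restrict to the slice they span through $h$. Near that compact set, $\Psi^{-1}(Z')$ has smaller dimension than the slice, so its projection to the slice has measure zero.
\end{proof}

\section{The Case of Finite Sets}\label{finite}

Let $N$ and $k$ be as in Theorem \ref{main2}, and put
$$c_k=(k-1)(n-1)+r-2=(r-n-1)+k(n-1).$$
An \textit{edge} is an $r$-element subset $e$ of $[k]=\{1,\ldots,k\}$. It determines the diagonal $\Delta_e\subset N^k$ on which the coordinates in $e$ agree. For a set $H$ of edges, write
$$Z(H)=N^k-\bigcup_{e\in H}\Delta_e ,$$
and let $H|S$ consist of the edges of $H$ contained in $S$. The edges of $H$ divide $[k]$ into connected components, and $\rk H$ is $k$ minus their number. The intersection of the $\Delta_e$, $e\in H$, is a closed submanifold of codimension $n\rk H$.

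Call a sequence $G$ of edges \textit{independent} if each member raises the rank of the set of its predecessors. Subsequences of $G$ are then independent as well. Since one edge has rank $r-1$, a nonempty independent sequence satisfies
\begin{equation}\label{rank}
|G|\leq\rk G-r+2 .
\end{equation}

\begin{lemma}\label{tree}
If $G$ is independent of rank $k-1$ and $H$ is arbitrary, the cube $G'\mapsto Z(H\cup G')$, $G'\subset G$, is $c_k$-cartesian.
\end{lemma}

\begin{proof}
Let $\emptyset\neq T\subset G$ and $X=Z(H\cup(G-T))$. The face through the initial vertex in the directions $T$ consists of the manifold $X$ and the intersections of its open subsets $X-\Delta_e$, $e\in T$. The homotopy colimit of these intersections is equivalent to their union $X-\bigcap_{e\in T}\Delta_e$. The inclusion of the complement of a closed submanifold of codimension $q\geq 2$ is $(q-1)$-connected (\cite{ks}, Proposition 2.5). So the face is $(n\rk T-1)$-cocartesian.

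For a partition $\{T_\alpha\}$ of $G$ we have $\sum\rk T_\alpha\geq k-1$. By \eqref{rank}, and since $r\geq 3$,
$$1+\sum_\alpha(n\rk T_\alpha-1-|T_\alpha|)\geq 1+\sum_\alpha\big((n-1)\rk T_\alpha+r-3\big)\geq c_k .$$
Now apply Theorem \ref{bm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
For independent $G$ and any $H$, consider the cube
$$\mathcal Z(H,G):\ (S,G')\longmapsto Z((H\cup G')|S),\qquad S\subset[k],\ G'\subset G .$$
We show by induction on $|H|$ that it is $c_k$-cartesian. There are three cases, and only the last uses the inductive hypothesis.

Suppose first that $\rk G=k-1$. If $S\neq[k]$, some edge of $G$ is not contained in $S$. The cube in the variable $G'$ is then constant in that direction, hence cartesian. The comparison map of $\mathcal Z(H,G)$ is therefore equivalent to that of its face $S=[k]$, and Lemma \ref{tree} applies.

Suppose next that $\rk G<k-1$ and that each edge of $H$ lies in a component of $G$. Then $[k]$ splits into two nonempty parts with every edge of $H\cup G$ inside one of them. The cube is a product of two cubes, one for each part. Each factor is constant in the directions given by the elements of the other part. Both factors are thus cartesian, and so is their product.

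In the remaining case some $e\in H$ can be appended to $G$ to give an independent sequence $Ge$. The cube $\mathcal Z(H-e,Ge)$ is the map of cubes $\mathcal Z(H,G)\to\mathcal Z(H-e,G)$. The claim follows from the inductive hypothesis and Lemma \ref{cubes}(i).

Now take $G$ empty and let $H$ consist of all edges. The resulting cube is the pullback of $\Delta^{r-1}(N,S)\subset N^S$ along the fibrations $N^k\to N^S$. We conclude by Lemma \ref{cubes}(iii).
\end{proof}

\begin{corollary}\label{discs}
Let $n-m\geq 2$ and $k\geq 2$. Take a collar and $k$ disjoint discs in $M$, and let $V_S$ be the union of the collar and the discs indexed by $S\subset[k]$. Then $S\mapsto F(V_S)$ is $c_k$-cartesian.
\end{corollary}

\begin{proof}
We may use a closed collar and closed discs. Let $X_S$ be the space of immersions of $V_S$ under which no $r$ centers of discs have the same image. A compact family in $X_S$ has no collision inside some neighborhood of the union of $\partial M$ and the centers. Precompose with an isotopy of self-embeddings which shrinks $V_S$ into that neighborhood, and which is fixed at the centers and near $\partial M$. This preserves both $X_S$ and $F(V_S)$, and shows that $F(V_S)\subset X_S$ is a weak equivalence (compare \cite{as2}).

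The space $X_S$ is the pullback of $\Delta^{r-1}(\operatorname{int}N,S)$ along the fibration $\Imm(V_S,N)\to(\operatorname{int}N)^S$. These fibrations form a map between cartesian cubes, so Theorem \ref{main2} and Lemma \ref{cubes}(iii) apply.
\end{proof}

\section{The Localization Principle}\label{local}

From now on $n-m\geq 2$. In this section families have the form $g:Y\times I\times P\to N$, and the coordinate $t\in I$ is thought of as time. The \textit{track} of $x\in P$ over $y\in Y$ is the set $g(y,I,x)$. Two points are \textit{within $B$ steps} over $y$ if they are the ends of a sequence $x_0,\ldots,x_B$ in which consecutive points have intersecting tracks. Repetitions are allowed.

\begin{theorem}[Localization]\label{localizing}
Let $B=\dim Y+m$. Arbitrarily close to any family there is a family $g$ with the following property. Let $R\subset Y\times P$ be compact. Let $U\subset Y\times P$ be an open set containing every $(y,x)$ such that $x$ is within $B$ steps over $y$ of some $x'$ with $(y,x')\in R$. Then there is a continuous $\tau:Y\times P\to I$, equal to $1$ on $R$ and to $0$ outside $U$, such that the continuous homotopy
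$$g^u(y,t,x)=g\big(y,(1-u+u\tau(y,x))\,t,\,x\big),\qquad u\in I,$$
satisfies:
\begin{itemize}
\item[(i)] $\tau$ takes a single value on the points of each collision of $g^u$;
\item[(ii)] $g^u$ is a uniform limit of smooth homotopies through families, starting at $g$, and every limit point of collisions of these homotopies is a collision of $g^u$.
\end{itemize}
\end{theorem}

By (i), a collision of $g^u$ is a collision of $g$ at the same or an earlier time. We first produce the clusters on which $\tau$ will be constant.

\begin{lemma}\label{zigzag}
Arbitrarily close to any family $f$ there is a family $g$ which admits a number $\delta>0$ and a closed equivalence relation on $Y\times P$, preserving $y$, such that:
\begin{itemize}
\item[(a)] $|g(y,t,x)-g(y,t',x')|\geq\delta\,d(x,x')$ whenever $d(x,x')<\delta$ and $|t-t'|<\delta$;
\item[(b)] three distinct points whose tracks have a common point are equivalent;
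\item[(c)] equivalent points are within $B$ steps of each other.
\end{itemize}
\end{lemma}

\begin{proof}
\textit{The zigzag.} We replace the motion by one in which every point is either at rest or moving transversally to the immersion.

Let $A$ be the collar on which $f$ is fixed, and $A'$ a thinner one. Choose finitely many smooth functions $\chi:Y\times I\times P\to I$, vanishing on $A'$ and with sum $1$ outside $A$. We take their supports so small that near each of them there is a smooth unit vector field $\eta$, tangent to $N$ and normal to the immersions $f(y,t,-)$. Let $C=1+\max|\partial_tf|$, let $L$ be a large integer, and put $f_i=f(-,i/L,-)$.

Inside $\bbr^K$ we pass from $f_i$ to $f_{i+1}$ by adding, for each $\chi$ in turn, the two vectors
$$\chi\cdot\Big(f_{i+1}-f_i+\frac CL\,\eta\Big)\qquad\hbox{and}\qquad\chi\cdot\Big(-\frac CL\,\eta\Big),$$
where $\chi$ and $\eta$ are evaluated at time $i/L$. Doing this for all $i$ gives maps $\sigma_0,\ldots,\sigma_J:Y\times P\to\bbr^K$ with $\sigma_\alpha-\sigma_{\alpha-1}=\chi_\alpha w_\alpha$, where $w_\alpha$ is one of the vectors in parentheses.

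Divide $I$ into $J$ equal intervals. On each of them let $\lambda(t)$ rise smoothly from $0$ to $1$, constant near the ends and with $\lambda'>0$ where $0<\lambda<1$. On the $\alpha$-th interval put
$$g(y,t,x)=\pi\Big(\sigma_{\alpha-1}+h+\chi_\alpha\cdot\big(\lambda(t)\,w_\alpha+\kappa_\alpha(y,\lambda(t),x)\big)\Big).$$
Here $h:Y\times P\to\bbr^K$ is a smooth map vanishing on $A'$, and the $\kappa_\alpha:Y\times I\times P\to\bbr^K$ are smooth maps vanishing for $\lambda=0,1$. If $L$ is large and $(h,\kappa)$ lies in a small $C^1$-neighborhood $\mathcal P$ of zero, then $g$ is a family close to $f$. The track of a point of $A'$ meets no other track.

\textit{Proof of} (a). Consider the map $(x,v)\mapsto\pi(\sigma_{\alpha-1}+vw_\alpha)$ for $(y,x)\in\supp\chi_\alpha$ and $v\in I$. Up to errors $O(1/L)$, its $x$-derivative is that of $f_i$, and $L$ times its $v$-derivative is $\partial_tf+C\eta$ or $-C\eta$. These vectors have normal component of length at least $1$. So for large $L$ the map is an immersion in $(x,v)$. Off the support we only need that $\pi\sigma_{\alpha-1}$ is an immersion in $x$.

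Fix such an $L$. Write $v=\chi_\alpha(y,x)\lambda(t)$, and use primes for the values at a second event $(y,t',x')$ in the same interval. When $(h,\kappa)=0$, compactness gives $\delta>0$ such that
\begin{equation}\label{lipschitz}
|g(y,t,x)-g(y,t',x')|\geq\delta\big(d(x,x')+|v-v'|\big)
\end{equation}
for $d(x,x')<\delta$ and $|t-t'|<\delta$. Now
$$\chi_\alpha\,|\lambda(t)-\lambda(t')|\leq|v-v'|+|\chi_\alpha-\chi'_\alpha| .$$
So the added term $h+\chi_\alpha\kappa_\alpha$ is small and has a small Lipschitz constant with respect to $d(x,x')+|v-v'|$. As $\pi$ is smooth, \eqref{lipschitz} persists for all $(h,\kappa)\in\mathcal P$ after shrinking $\delta$ and $\mathcal P$. Since $g$ is stationary near the ends of the intervals, (a) follows.

\textit{The relation.} Call an event in the $\alpha$-th interval \textit{moving} if $\chi_\alpha>0$ and $0<\lambda<1$, and \textit{resting} otherwise. Moving events form an open set. By \eqref{lipschitz}, each has a neighborhood on which the maps $(t,x)\mapsto g(y,t,x)$ are injective. The image of a resting event is $\pi(\sigma_\alpha+h)(y,x)$ for some $\alpha$.

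Say that distinct points $x,x'$ are \textit{tied} over $y$ if there are events $(y,t,x)$ and $(y,t',x')$ with the same image such that
\begin{itemize}
\item[(R)] one of the two is resting, or
\item[(T)] both are moving, and a third event over $y$ has this image too.
\end{itemize}
Every point is also declared tied to itself. Being tied is a closed relation. Indeed, in a limit of ties between distinct points, either one of the two limit events is resting, or both are moving. In the second case the ties are eventually of type (T), and local injectivity keeps the third event away from the other two.

We take the equivalence relation generated by ties. It clearly satisfies (b). We show that for generic $(h,\kappa)$ any two equivalent points are joined by at most $B$ ties. This proves (c). It also shows that the equivalence relation is a finite composite of closed relations on a compact space, and hence is closed.

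\textit{The length of chains.} If the assertion fails, there is a chain of ties $x_0,\ldots,x_{B+1}$ over some $y$ which is the shortest between its ends. Its points are distinct and lie outside $A'$. Let $z_i$ be the image point of the tie between $x_{i-1}$ and $x_i$. If $z_i=z_{i'}$ with $i<i'$, then the tracks of $x_{i-1}$, $x_i$ and $x_{i'}$ have a common point, so $x_{i-1}$ is tied to $x_{i'}$ and the chain can be shortened. So the $z_i$ are distinct, and different ties use different events.

Fix the types of the ties, and for each tie of type (R) fix the resting end and its index $\alpha$. There are finitely many choices. The chain is then a solution of a system of equations whose unknowns are $y$, $x_0$ and the following.
\begin{itemize}
\item A tie of type (R) adds the point $x_i$ and one time. It contributes $m+1$ unknowns and $n$ equations.
\item A tie of type (T) adds $x_i$, the point of the third event, and three times. It contributes $2m+3$ unknowns and $2n$ equations.
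\end{itemize}
Since $n-m\geq 2$, each tie contributes more equations than unknowns. With $B+1=\dim Y+m+1$ ties, the whole system has more equations than unknowns.

Let $W$ be the open set of values of the unknowns for which the $x_i$ are distinct and outside $A'$, and the two main events of each tie of type (T) are moving and differ from all the other events. On $W$ the equations are independent as functions of $(h,\kappa)$. Varying $h$ near $(y,x_i)$ controls the $i$-th tie if it has type (R), and does not affect earlier ties of that type. Varying the $\kappa_\alpha$ moves each main event of a tie of type (T) freely in $N$, and affects no other event. By Lemma \ref{generic}, a generic $(h,\kappa)\in\mathcal P$ admits no solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{localizing}]
Take $g$ as in Lemma \ref{zigzag}. The quotient of $Y\times P$ by the closed equivalence relation is compact Hausdorff. By (c), the images of $R$ and of the complement of $U$ are disjoint closed sets. Urysohn's lemma gives a function $\tau$ with the required values which is constant on classes. A collision of $g^u$ consists of $r\geq 3$ distinct points whose tracks have a common point, so (b) gives (i).

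For (ii), replace $\tau$ by smooth functions $\tau_\nu:Y\times P\to I$ converging uniformly to it. By (a), any map $x\mapsto g(y,T(x),x)$ with $T$ smooth locally multiplies distances by at least $\delta$, and so is an immersion. We therefore get homotopies through families. Consider a convergent sequence of their collisions with $\nu\to\infty$. If two of the $r$ points had the same limit, the difference between their times would tend to zero, contradicting (a). So the limit consists of distinct points and is a collision of $g^u$.
\end{proof}

\begin{remark}
Asking that the track of a new point meet a given track is a condition of codimension $n-m-2$, which is no restriction when $n-m=2$. Asking that two new tracks meet it at the same place has codimension $2(n-m)-3>0$. This is why codimension two is accessible for $r\geq 3$.
\end{remark}

\section{A Multiple Disjunction Theorem}\label{disjunction}

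Let $E_0,\ldots,E_k$, $k\geq 1$, be disjoint open subsets of $P$. For $T\subset\{0,\ldots,k\}$ put $P_T=P-\bigcup_{i\notin T}E_i$. Let $O_T\subset\Imm(P,N)$ be the open set of immersions with no collision contained in $P_T$. The initial vertex of this cube is $\rImm(P,N)$.

\begin{theorem}\label{multiple}
The cube $T\mapsto O_T$ is $j$-cartesian whenever $3(j+m)\leq k$.
\end{theorem}

The estimate is crude, but we only need it to tend to infinity with $k$.

\subsection{Admissible families}
Write points of $I^k$ as $\theta=(\theta_1,\ldots,\theta_k)$. Let $\Phi_i=\{\theta_i=1\}$ for $i\geq 1$, and let $\Phi_0$ be the set where some coordinate vanishes. Radial rescaling from $(1,\ldots,1)$ identifies $I^k$ with a $k$-simplex having facets $\Phi_0,\ldots,\Phi_k$. The homotopy limit of the non-initial vertices is thus the space $\mathcal H$ of maps $I^k\to O_\emptyset$ which send $\Phi_T=\bigcap_{i\in T}\Phi_i$ into $O_T$ for all $T$. The comparison map is equivalent to the inclusion of the subspace $\mathcal H'$ of maps into $\rImm(P,N)$.

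Let $D$ be a disc of dimension $j$, with $3(j+m)\leq k$. We must deform any map $(D,\partial D)\to(\mathcal H,\mathcal H')$, through such maps, into $\mathcal H'$. After smoothing, the map is a family
$$f:D\times I^k\times P\longrightarrow N .$$
It has no collision over $\partial D$, and every collision over $D\times\Phi_T$ has a point in some $E_i$ with $i\notin T$. By compactness the same holds with the $E_i$ replaced by suitable compact subsets $E'_i$. For $1\leq i\leq k$ choose a smooth $\beta_i:P\to I$ with support in $E_i$ and equal to $1$ on $E_i'$.

Call a collision $(s,\theta,\xi)$ \textit{visible} if $\beta_i(x)\leq\theta_i$ for all $x\in\xi$ and all $1\leq i\leq k$. Call a family \textit{admissible} if it has no collision over $\partial D$, and every visible collision has a point in $E_0$ and has all $\theta_i>0$. This says that the collisions avoid a certain closed set, so it is an open condition.

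The family $f$ is admissible. Indeed, given a visible collision, put $T=\{i\ |\ \theta\in\Phi_i\}$. The collision misses $E_i'$ for each $i\geq 1$ outside $T$, so we must have $0\notin T$ and a point in $E_0$. Conversely every admissible family is a map $(D,\partial D)\to(\mathcal H,\mathcal H')$, since a collision over $\Phi_T$ contained in $P_T$ is visible.

It now suffices to deform $f$, through admissible families, to a family with no visible collision. Replacing $\theta$ by $(1-u)\theta+u(1,\ldots,1)$ preserves that property, and at $u=1$ it gives a family with no collision at all.

We first put $f$ in general position. A \textit{pattern} has as variables a point $s\in D$, a number $p$ of points of $P$, and a number $\varphi$ of elements of $I$. It consists of a list of $a$ events $(s,\theta,x)$ divided into $b$ blocks. In each event $x$ is one of the variable points, and each $\theta_l$ is either $0$, or one of the variable elements of $I$, or $\beta_l$ of one of the variable points. We say that $f$ \textit{realizes} the pattern if, for some values of the variables, the events are distinct, their points lie outside the fixed collar, and $f$ is constant on each block.

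The last condition says that the images lie on a diagonal of codimension $n(a-b)$ in $N^a$. Distinct events can be perturbed independently, and there are countably many patterns. By Lemma \ref{generic} we may therefore assume that
\begin{equation}\label{position}
j+pm+\varphi\geq n(a-b)\qquad\hbox{for every pattern realized by } f .
\end{equation}

\subsection{Localizing in each direction}
Write $\theta_{>l}=(\theta_{l+1},\ldots,\theta_k)$. For $1\leq l\leq k$, call a collision $(s,\theta,\xi)$ \textit{$l$-critical} if
\begin{itemize}
\item $\beta_i(x)\leq\theta_i$ for all $x\in\xi$ and all $i>l$, and
\item $\theta_l\leq\beta_l(x)$ for some $x\in\xi\cap\supp\beta_l$.
\end{itemize}
This is a closed condition which does not involve $\theta_1,\ldots,\theta_{l-1}$.

We shall switch off the motion in the direction $\theta_l$ away from the clusters of the $l$-critical collisions, for $l=1,\ldots,k$ in turn. The following sets record which events of $f$ can still be in use afterwards. Let $\Lambda_0$ be the set of all events. Given $\Lambda_{l-1}$, let $S_l$ be the set of $(s,\omega,x)\in D\times I^{k-l}\times P$ which have a \textit{certificate}. With $B=j+k-1+m$, a certificate consists of:
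\begin{itemize}
\item a sequence of points $x=x_0,\ldots,x_B$;
\item for each $i$ with $x_{i-1}\neq x_i$, an event at $x_{i-1}$ and an event at $x_i$ with the same image under $f$;
\item an $l$-critical collision of $f$ containing $x_B$.
\end{itemize}
All these events, including the $r$ events of the collision, must lie over $s$, belong to $\Lambda_{l-1}$, and have $\theta_{>l}=\omega$. Put
$$\Lambda_l=\{(s,\theta,x)\in\Lambda_{l-1}\ |\ \theta_l=0\ \hbox{ or }\ (s,\theta_{>l},x)\in S_l\}.$$

\begin{lemma}\label{limit}
For $0\leq l\leq k$ there is a sequence of families $g_\nu$, each homotopic to $f$ through admissible families and all with values in one compact subset of $N$, for which the following holds along any subsequence.
\begin{itemize}
\item[(1)] Suppose events converge to $(s,\theta,x)$ and their images under $g_\nu$ converge to $z$. Then $z=f(s,\theta',x)$ for some $(s,\theta',x)\in\Lambda_l$ with $\theta'_{>l}=\theta_{>l}$.
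\item[(2)] Suppose collisions of the $g_\nu$ converge to $(s,\theta,\xi)$. Then $f$ has a collision $(s,\theta',\xi)$ with $\theta'_{>l}=\theta_{>l}$ and with all its events in $\Lambda_l$. If the given collisions are visible, this one can be chosen visible.
\end{itemize}
\end{lemma}

\begin{proof}
For $l=0$ take $g_\nu=f$. Suppose the $g_\nu$ are given for $l-1$. Regard $\theta_l$ as time, and the remaining parameters as a point $y\in Y=D\times I^{k-1}$. Replace each $g_\nu$ by a nearby family as in Theorem \ref{localizing}. By \S\ref{families}, all the assertions for $l-1$ persist if the perturbations tend to zero fast enough.

Let $R_\nu$ be the compact set of $(y,x)$ such that $x$ belongs to an $l$-critical collision of $g_\nu$ over $y$. Let $U_\nu$ be the $1/\nu$-neighborhood of the set of points within $B$ steps of $R_\nu$. Then
\begin{equation}\label{inS}
\hbox{every limit point $(y,x)$ of the $U_\nu$ has }(s,\theta_{>l},x)\in S_l .
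\end{equation}
To see this, pass to a subsequence along which the $B$ steps, their meeting times and images, and the critical collisions all converge. This is possible because $B$ does not depend on $\nu$. Statements (1) and (2) for $l-1$ turn the limit into a certificate.

Theorem \ref{localizing} provides functions $\tau_\nu$ and continuous homotopies $g^u_\nu$. Consider a collision $(s,\theta,\xi)$ of $g_\nu^u$. By (i) it comes from a collision $(s,\theta^-,\xi)$ of $g_\nu$, where $\theta^-$ is obtained by multiplying $\theta_l$ by $1-u+u\tau_\nu$.

We claim that if the first collision is visible, so is the second. If the second is $l$-critical, then $\tau_\nu=1$ on $\xi$ and $\theta^-=\theta$. Otherwise it satisfies the first condition for being $l$-critical and so fails the second. Then $\theta_l^->\beta_l(x)$ for all $x\in\xi\cap\supp\beta_l$, and again it is visible. Since $\theta^-_l\leq\theta_l$, it follows that the collisions of $g^u_\nu$ satisfy the admissibility condition.

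Next we check (1) and (2) for the maps $g_\nu^1$. Each value or collision of $g_\nu^1$ is one of $g_\nu$, with $\theta_l$ replaced by $\tau_\nu\theta_l$. We may assume that these times converge to some $t$. The statements for $l-1$ give events $(s,\theta',x)\in\Lambda_{l-1}$ with $\theta'_l=t$ and $\theta'_{>l}=\theta_{>l}$, and by the claim they respect visibility. If $t>0$, then $\tau_\nu$ is eventually positive at the points concerned. These points lie in $U_\nu$, and \eqref{inS} applies. So in either case the events lie in $\Lambda_l$.

Finally use (ii) to approximate each $g_\nu^u$ by a smooth homotopy through families. A close enough approximation consists of admissible families. We can also arrange that at $u=1$ its graph, its collisions and its visible collisions lie within $1/\nu$ of those of $g^1_\nu$. The end families form the required sequence.
\end{proof}

By (2) with $l=k$ and compactness, the next lemma shows that $g_\nu$ has no visible collision for large $\nu$. It therefore completes the proof of Theorem \ref{multiple}.

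\subsection{Counting codimensions}

\begin{lemma}\label{count}
No visible collision of $f$ has all its events in $\Lambda_k$.
\end{lemma}

\begin{proof}
Suppose $(s,\theta^*,\xi^*)$ is such a collision. By admissibility it has a point in $E_0$, and all $\theta_l^*>0$. We build a pattern violating \eqref{position}. All its events lie over $s$, which we omit from the notation.

\textit{The events.} We form a set $\mathcal E$ of events recursively. To \textit{enter} an event $(\theta,x)\in\Lambda_q$ at level $q$ means the following. Put it in $\mathcal E$. Then, for each $l\leq q$ with $\theta_l>0$, choose a certificate for $(\theta_{>l},x)\in S_l$ and enter all the events of that certificate at level $l-1$. We start by entering the $r$ events of $(\theta^*,\xi^*)$ at level $k$. Levels decrease, so $\mathcal E$ is finite. An event entered several times is counted once.

Call $(\theta^*,\xi^*)$ and the critical collisions of the chosen certificates the \textit{chosen collisions}. We have:
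\begin{itemize}
\item[$(*)$] if $(\theta,x)\in\mathcal E$ and $\theta_l>0$, there is a chosen $l$-critical collision $(\theta',\xi)$ with $\theta'_{>l}=\theta_{>l}$.
\end{itemize}
For an event entered at level $q$, this holds by construction when $l\leq q$. If $q<k$, the event belongs to a certificate for $S_{q+1}$, which settles $l=q+1$. For $l>q+1$ it shares the coordinates $\theta_l,\ldots,\theta_k$ with the event being certified, and we argue by induction along the construction.

\textit{The blocks.} Join two events if they belong to the same chosen collision or form a pair in a chosen certificate. The connected components are the blocks, and $f$ is constant on each of them. Let there be $a$ events, $b$ blocks and $p$ distinct points. Each event is joined to an event at another point. So blocks have at least two elements, and no point lies in the fixed collar.

Each certificate starts at the point it certifies, so the joins connect all $p$ points. A spanning forest of the blocks has $a-b$ edges and still connects the points. Hence
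\begin{equation}\label{points}
p\leq a-b+1 .
\end{equation}
By $(*)$ applied to $\theta^*$, each of $E_0,\ldots,E_k$ contains a point of a chosen collision. As $r\geq 3$, the blocks with at least three elements contain at least $k+1$ events in total. For such a block, its size minus two is at least a third of its size. Hence
\begin{equation}\label{blocks}
a-2b\geq\frac{k+1}{3} .
\end{equation}

\textit{The coordinates.} The tails $\theta_{>l}$, $0\leq l\leq k$, of the parameters occurring in $\mathcal E$ are the vertices of a rooted tree. The root is the empty tail. The children of $\omega=\theta_{>l}$ are the vertices of the form $(t,\omega)$, and the leaves are the parameters themselves. Call such a child \textit{pinned} if $t=0$ or $t=\beta_l(x)$ for one of the $p$ points $x$, and \textit{free} otherwise. Introduce one variable for each free vertex, and let $\varphi$ be their number. Then $\mathcal E$ is a realization of a pattern. We claim that
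\begin{equation}\label{coordinates}
\varphi\leq a-1 .
\end{equation}

Call a vertex \textit{loose} if it is not a leaf and all its children are free. The sum over non-leaves of the number of children minus one equals the number of leaves minus one. Therefore
$$\varphi\leq\#\{\hbox{leaves}\}-1+\#\{\hbox{loose vertices}\} .$$

A loose vertex $\omega\in I^{k-l}$ has a child with $t>0$. By $(*)$ there is a chosen $l$-critical collision $(\theta,\xi)$ with $\theta_{>l}=\omega$. Pick one, pick $x\in\xi\cap\supp\beta_l$ with $\theta_l\leq\beta_l(x)$, and let $\omega$ \textit{mark} the event $(\theta,x)$. Since the child $(\theta_l,\omega)$ is free, we have in fact
\begin{equation}\label{strict}
\theta_l<\beta_l(x) .
\end{equation}
A marked event determines $l$, because the $E_l$ are disjoint, and so it determines $\omega$. Thus there are as many marked events as loose vertices.

Every leaf $\theta$ is the parameter of an unmarked event. This is clear if no event with parameter $\theta$ is marked. Otherwise take such a marked event $(\theta,x)$ with $l$ least, and let $x'$ be another point of the collision used to mark it. Suppose that $(\theta,x')$ were marked by $\theta_{>i}$, so that $i\geq l$. We cannot have $i=l$, since $\theta_{>l}$ marks only one event. We cannot have $i>l$, since then $\beta_i(x')\leq\theta_i$ by criticality, against \eqref{strict}. So leaves and loose vertices together number at most $a$, which proves \eqref{coordinates}.

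\textit{Conclusion.} Combining \eqref{points}, \eqref{blocks} and \eqref{coordinates}, we get
\begin{align*}
j+pm+\varphi&\leq j+m-1+(m+2)(a-b)-(a-2b)\\
&\leq j+m-1-\frac{k+1}{3}+n(a-b)\ <\ n(a-b),
\end{align*}
because $m+2\leq n$ and $3(j+m)\leq k$. This contradicts \eqref{position}.
\end{proof}

\section{Proof of Theorem \ref{main1}}\label{proofmain}

We first obtain convergence from Theorem \ref{multiple}, and then the rate from Theorem \ref{main2}.

\begin{proposition}\label{converge}
For every tame $V$, the map $F(V)\to T_\infty F(V)$ is a weak equivalence.
\end{proposition}

\begin{proof}
Build $P=\overline V$ from a collar of $\partial M$ by attaching handles in order of increasing index. We induct on the largest index $q$. If $q=0$ or there are no handles, Theorem \ref{calculus}(a) applies.

Let $q\geq 1$. Choose distinct points $p_0,p_1,\ldots$ in the interior of $D^q$, and let $Z_i\subset P$ be the union over all $q$-handles of the cocores $\{p_i\}\times D^{m-q}$. For a finite set $S$ of indices write $Z_S=\bigcup_{i\in S}Z_i$. If $S$ is nonempty, $V-Z_S$ is isotopy equivalent to a tame set with handles of index less than $q$. So $F\to T_\infty F$ is an equivalence on it.

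Fix $k\geq 1$ and take disjoint thin tubular neighborhoods $E_0,\ldots,E_k$ of $Z_0,\ldots,Z_k$. The cube $S\mapsto F(V-Z_S)$, $S\subset\{0,\ldots,k\}$, is equivalent to $T\mapsto\rImm(P_T,N)$, where $T$ is the complement of $S$. Since $m<n$, Smale--Hirsch theory shows that the cube $T\mapsto\Imm(P_T,N)$ is cartesian and that its maps are Serre fibrations. The preimage of $\rImm(P_T,N)$ in $\Imm(P,N)$ is $O_T$. By Lemma \ref{cubes}(iii) and Theorem \ref{multiple}, the connectivity of
$$F(V)\longrightarrow\holim_{\emptyset\neq S\subset\{0,\ldots,k\}}F(V-Z_S)$$
tends to infinity with $k$.

Thus $F(V)$ is the homotopy limit of the $F(V-Z_S)$ over all finite nonempty $S$. The same is true for each $T_lF$ by Theorem \ref{calculus}(b), and hence for $T_\infty F$. The two diagrams are equivalent, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Put $\rho=n-1>m$ and $c=r-n-1$. We first show that each $T_kF$ is $\rho$-analytic with excess $c$, arguing as in (\cite{gw}, 3.2). For $k=1$ the cubes in question are cartesian by Theorem \ref{calculus}(b). Let $k\geq 2$. By Corollary \ref{discs} and Theorem \ref{calculus}(c), every homotopy fiber of $T_kF\to T_{k-1}F$ is a homogeneous functor with $(c+k\rho-1)$-connected values on $\mathcal O_k$. It is $\rho$-analytic with excess $c$ by Theorem \ref{calculus}(d). Lemma \ref{cubes}(ii) gives the inductive step.

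Now apply Theorem \ref{calculus}(e) to $T_kF$. For $k\geq 2$, the map
$$T_kF(V)\longrightarrow T_{k-1}T_kF(V)\simeq T_{k-1}F(V)$$
is $(c+k(\rho-m))$-connected. These numbers increase with $k$. By Proposition \ref{converge}, for tame $V$ and $k\geq 1$ the map $F(V)\to T_kF(V)$ has connectivity at least
$$c+(k+1)(\rho-m)=k(n-m-1)+r-m-2 .$$
Taking $V=M$ gives the stated estimate. Finally, any cube in the definition of analyticity for $F$ maps to the corresponding cube for $T_kF$ by maps of arbitrarily high connectivity as $k$ grows. So $F$ itself is $\rho$-analytic with excess $c$.
\end{proof}

\section{Homology Groups}\label{homology}

Let $M$ be closed and fix an immersion of $M$ in $N$. Let $\overline F(V)$ be the homotopy fiber of $\rImm(V,N)\to\Imm(V,N)$ over it. This is the space of ``$r$-immersions modulo immersions'' considered in \cite{as1} for $N=\bbr^n$. The \textit{homological tower} of a functor $G$ is the tower of $V\mapsto\Omega^\infty(H\mathbb Z\wedge G(V)_+)$, a space whose homotopy groups are the integral homology groups of $G(V)$. We use the following result of Weiss.

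\begin{theorem}[\cite{weiss2}, \S2]\label{weisshom}
Let $G$ be a good functor which is $\rho$-analytic with excess $c$, and suppose that $T_{r-1}G$ is contractible. If $m<\rho+\min(c,0)/r$, then the homological tower of $G$ converges at $M$.
\end{theorem}

\begin{corollary}
If $r\geq 3$, $n-m\geq 2$ and $(r-1)n-rm\geq 2$, then the homological tower of $\overline F$ converges at $M$, for any target $N$.
\end{corollary}

\begin{proof}
The cubes of immersion spaces are cartesian, so by Theorem \ref{main1} and Lemma \ref{cubes}(iii) the functor $\overline F$ is $(n-1)$-analytic with excess $r-n-1$. By the proof of Corollary \ref{discs} it is contractible on unions of fewer than $r$ discs. Hence $T_{r-1}\overline F$ is contractible. The inequality in Theorem \ref{weisshom} reads $m<n-1$ when $r\geq n+1$, and $rm<(r-1)n-1$ when $r\leq n+1$. Both hold by hypothesis.
\end{proof}

\begin{thebibliography}{99}

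\bibitem{as1} G. Arone, F. \v Sar\v cevi\'c, \textit{Intrinsic convergence of the homological Taylor tower for $r$-immersions in $\bbr^n$}, arXiv:2301.03131.

\bibitem{as2} G. Arone, F. \v Sar\v cevi\'c, \textit{The space of $r$-immersions of a union of discs in $\bbr^n$}, arXiv:2212.09809.

\bibitem{amsw} S. Avvakumov, I. Mabillard, A. Skopenkov, U. Wagner, \textit{Eliminating higher-multiplicity intersections, III. Codimension 2}, Israel J. Math. \textbf{245} (2021), 501--534.

\bibitem{dt} N. Dobrinskaya, V. Turchin, \textit{Homology of non-$k$-overlapping discs}, Homology Homotopy Appl. \textbf{17} (2015), 261--290.

\bibitem{dut} J. Ducoulombier, V. Turchin, \textit{Delooping the functor calculus tower}, arXiv:1708.02203.

\bibitem{thesis} T. Goodwillie, \textit{A multiple disjunction lemma for smooth concordance embeddings}, Mem. Amer. Math. Soc. \textbf{86} (1990), no. 431.

\bibitem{calc2} T. Goodwillie, \textit{Calculus II: Analytic functors}, $K$-Theory \textbf{5} (1992), 295--332.

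\bibitem{gk} T. Goodwillie, J. Klein, \textit{Multiple disjunction for spaces of smooth embeddings}, J. Topol. \textbf{8} (2015), 651--674.

\bibitem{gw} T. Goodwillie, M. Weiss, \textit{Embeddings from the point of view of immersion theory, Part II}, Geom. Topol. \textbf{3} (1999), 103--118.

\bibitem{ks} S. Kallel, I. Saihi, \textit{Homotopy groups of diagonal complements}, Algebr. Geom. Topol. \textbf{16} (2016), 2949--2980; arXiv:1306.6272.

\bibitem{mw} I. Mabillard, U. Wagner, \textit{Eliminating higher-multiplicity intersections, II. The deleted product criterion in the $r$-metastable range}, arXiv:1601.00876.

\bibitem{melikhov} S. Melikhov, \textit{Singular link concordance implies link homotopy in codimension $\geq 3$}, arXiv:1810.08299.

\bibitem{ssv} B. Schreiner, F. \v Sar\v cevi\'c, I. Voli\'c, \textit{Low stages of the Taylor tower for $r$-immersions}, Involve \textbf{13} (2020), 51--75.

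\bibitem{weiss} M. Weiss, \textit{Embeddings from the point of view of immersion theory, Part I}, Geom. Topol. \textbf{3} (1999), 67--101.

\bibitem{weiss2} M. Weiss, \textit{Homology of spaces of smooth embeddings}, Q. J. Math. \textbf{55} (2004), 499--504.

\end{thebibliography}

\end{document}
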